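\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thm1}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\LC}{C_c^\infty(G_A)}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cN}{\mathcal N}
\newcommand{\tD}{\widetilde D}
\newcommand{\ew}{\varnothing}

\begin{document}

\title[Heat kernels, Weyl laws and Connes distances]{Heat kernels, Weyl laws and Connes distances for Cuntz--Krieger algebras}
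\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the heat kernel of the log-Laplacian spectral triple on the Cuntz--Krieger algebra of an arbitrary primitive matrix, and prove a Weyl law and a local Weyl law for it. This addresses two open problems of Gerontogiannis and Goffeng. We show that the isometry group is larger than previously stated: its torus is indexed by the edges of the graph rather than by the vertices. Finally, we show that no bounded perturbation of the spectral triple is a spectral metric space, and we give an explicit unbounded perturbation which is one, with the same $K$-homology class and the same isometries.
\end{abstract}

\maketitle

\section{Introduction}

A spectral triple allows one to ask of a $C^*$-algebra the questions that spectral geometry asks of a manifold: how heat spreads, how eigenvalues are distributed, what the symmetries are and how far apart two states lie. For purely infinite algebras there are few examples in which these questions can be answered, since such algebras carry no finitely summable spectral triples \cite{Con}.

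Gerontogiannis, Goffeng and Mesland \cite{GGM} constructed a spectral triple with an explicit eigenbasis on the Cuntz--Krieger algebra $O_A$ \cite{CK} of every primitive $N\times N$ matrix $A$ of zeros and ones. Its heat kernel and its Weyl law have so far been found only when the graph of $A$ is suitably regular. In this paper we remove the regularity assumptions, and then turn to the isometries and the Connes distance.

\subsection{Background}
The construction in \cite{GGM} cuts the Deaconu--Renault groupoid $G_A$ into bisections $G_\gamma$, each with a length $|\gamma|$, and places on each of them the logarithmic Dirichlet Laplacian of \cite{GM}. Let $\Delta$ be the direct sum of these operators, $M_\ell$ multiplication by the length and $P_A$ the projection onto the Fock space. We consider
\begin{equation}\label{eq:D}
D=(2P_A-1)(\Delta+\tau M_\ell),\qquad \tau>0.
\end{equation}
The operator of \cite{GGM} has $\tau=1$, and its heat kernel is computed there for the Cuntz algebras. Freslon, Gerontogiannis and Skalski \cite{FGS} studied its quantum symmetries.

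The closest work to ours is that of Gerontogiannis and Goffeng \cite{GG}. They normalise the potential so that the heat trace has a pole of order three, which in the family \eqref{eq:D} singles out one value $\tau=\tau_c$. They obtain heat trace asymptotics for all $A$, the heat kernel when the row sums of $A$ are constant, and a Weyl law and a local Weyl law when both row and column sums are constant. The first two open problems in \cite{GG} ask for the heat kernel and for the two Weyl laws for general $A$.

Connes distances are among the objectives listed in \cite{GGM}, but are not treated there. A spectral triple is called \emph{metric}, or a spectral metric space, if its Connes distance metrises the weak$^*$ topology on states. Metric spectral triples are known for instance on AF algebras \cite{CI}, hyperbolic group algebras \cite{OR} and Toeplitz type extensions \cite{HZ}, and quantum metrics on AF groupoids were constructed in \cite{Aus}. We know of no earlier metric spectral triple on a Cuntz or simple Cuntz--Krieger algebra.

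\subsection{Main results}
Let $\rho$ be the Perron--Frobenius eigenvalue of $A$ and $u$ its positive eigenvector with $\sum_iu_i=1$. For letters $i$ and admissible words $\nu$ put
\begin{equation}\label{eq:Lambda}
w_i=(\rho-1)u_i,\qquad \Lambda(\nu)=u_{\nu_1}+\sum_{k=1}^{|\nu|}w_{\nu_k},\qquad \Lambda(\ew)=0 .
\end{equation}
Let $w_-$ and $w_+$ be the least and the greatest mean of $w$ over a cycle of the graph. Let $t_c>0$ be the unique $t$ for which the matrix $A_t=(A_{ik}e^{-tw_k})_{i,k}$ has spectral radius one, and set
\[
\tau_c=\frac{\log\rho}{t_c},\qquad t_*=\max\Big\{t_c,\frac{\log\rho}{\tau}\Big\}.
\]
The bisections are indexed by triples $\gamma=(\alpha,\beta,j)$. A point of $G_\gamma$ has the form $(\alpha x,|\alpha|-|\beta|,\beta x)$, and we call $x$ its \emph{tail}. We write $x|_n$ for the first $n$ letters of $x$, and $x\wedge y$ for the longest common prefix of $x$ and $y$.

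\begin{thm1}\label{main1}
For every primitive $A$ and every $t>0$, the operator $e^{-t|D|}$ has an integral kernel $K_t$ supported in $\bigsqcup_\gamma G_\gamma\times G_\gamma$. For $g_1,g_2\in G_\gamma$ with tails $x,y$,
\[
K_t(g_1,g_2)=e^{-t\tau|\gamma|}\sum_{n=1}^{|x\wedge y|}\frac{\rho^{|\beta|+n-1}}{u_{x_n}}\Big(e^{-t\Lambda(x|_{n-1})}-e^{-t\Lambda(x|_n)}\Big).
\]
The kernel is continuous if and only if $t>\log(\rho)/w_-$, and $e^{-t|D|}$ is of trace class if and only if $t>t_*$. The heat semigroup of a bisection is given by Riesz potentials, up to constant kernels, if and only if $A$ has constant row sums.
\end{thm1}

The proof is in Section \ref{sec:heat}. For constant row sums the series is geometric, and one recovers the formulas of \cite{GGM,GG}. Next, for $a\in O_A$ put
\[
\cN(\theta;a)=\Tr\big(a\,\chi_{[0,\theta]}(|D|)\big),\qquad \cN(\theta)=\cN(\theta;1),
\]
and let $\varphi$ be the KMS state of the gauge action.

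\begin{thm1}\label{main2}
For every primitive $A$ and every $\tau>0$ there are $\epsilon>0$ and an explicit constant or periodic function $W\simeq1$ such that, as $\theta\to\infty$,
\[
\cN(\theta)=\theta^{\kappa}e^{t_*\theta}\big(W(\theta)+O(\theta^{-\epsilon})\big),\qquad
\kappa=\begin{cases}1,&\tau<\tau_c,\\ 2,&\tau=\tau_c,\\ 0,&\tau>\tau_c.\end{cases}
\]
If $\tau\le\tau_c$, then $\cN(\theta;a)/\cN(\theta)\to\varphi(a)$ for all $a\in O_A$. If $\tau>\tau_c$ and $w_-<w_+$, then every limit point of these states is singular to $\varphi$ on the shift space.
\end{thm1}

Theorems \ref{thm:weyl} and \ref{thm:local} give $W$ and the local asymptotics in all cases. One always has $\tau_c<1$, so the operator of \cite{GGM} lies in the regime where the KMS state can fail to appear. At $\tau=\tau_c$ we obtain the remainder of \cite{GG}, namely $\epsilon=1$, under a commensurability condition that includes their case. In general we prove only a smaller power saving.

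Let $\mathcal E=\{(i,j):A_{ij}=1\}$ be the edge set and $\Aut(A)$ the automorphism group of the graph.

\begin{thm1}\label{main3}
The isometry group of $D$ is $\T^{\mathcal E}\rtimes\Aut(A)$, and all its elements have zero Voiculescu entropy.
\end{thm1}

This corrects \cite[Theorem 3]{GGM}, where the group is given as $\T^N\rtimes\Aut(A)$. The latter is the subgroup of those isometries that are linear in the generators, and it is always a proper subgroup; see Remark \ref{rem:gap}.

\begin{thm1}\label{main4}
No bounded self-adjoint perturbation of $D$ is metric. There is an explicit operator $\tD$, commuting with $D$, such that $(\LC,L^2(G_A),\tD)$ is a metric spectral triple. It has the same phase as $D$, hence the same $K$-homology class, and the same isometry group.
\end{thm1}

The operator $\tD$ is constructed in Section \ref{sec:connes} by adding a jump term that exchanges two blocks of letters. Its eigenbasis and heat operator remain explicit.

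\subsection*{Notation}
We write $F\lesssim G$ if $F\le CG$ for a constant $C$, and $F\simeq G$ if $F\lesssim G\lesssim F$. Constants may always depend on $A$ and $\tau$.

\section{Preliminaries}

This section fixes notation and recalls the spectral triple. We refer to \cite{GGM,FGS,GG} for details.

\subsection{Topological Markov chains}
Throughout, $A$ is primitive and $N\ge2$. Thus $\rho>1$, and some row and some column of $A$ contain at least two ones. Write $d_i$ for the row sums. Let $A^Tv=\rho v$ with $\sum_iu_iv_i=1$. For some $0<\rho_0<\rho$,
\begin{equation}\label{eq:PF}
(A^n)_{ik}=\rho^nu_iv_k+O(\rho_0^n).
\end{equation}
Let $\Sigma_A$ be the Cantor space of infinite admissible words and $C(\nu)$ the cylinder set of a finite word $\nu$. All words are understood to be admissible, and $\nu_*$ denotes the last letter of $\nu$. For a fixed $\lambda>1$, the metric and the conformal probability measure are
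\[
\mathrm d(x,y)=\lambda^{-|x\wedge y|},\qquad \mu(C(\nu))=\rho^{1-|\nu|}u_{\nu_*}.
\]
The dimension is $\delta=\log_\lambda\rho$, so that $\mathrm d(x,y)^{-\delta}=\rho^{|x\wedge y|}$.

The \emph{weight} of a cycle $\mathsf c=(i_0,\dots,i_n=i_0)$ is $w(\mathsf c)=w_{i_1}+\dots+w_{i_n}$. Let $\Gamma\subset\mathbb R$ be the group generated by the weights. It is generated by the weights of the finitely many simple cycles, and these lie in the number field $\mathbb Q(\rho)$. Since $\rho u_i=\sum_kA_{ik}u_k\le1$, we have $\max w<1$. The spectral radius of $A_t$ is at least $\rho e^{-t\max w}$, and therefore $\tau_c\le\max w<1$.

\begin{example}\label{ex:reg}
If all row sums equal $d$, then $\rho=d$, $u_i=1/N$ and $w_i=\tau_c=(d-1)/N$. Here $\Gamma=\tau_c\Z$.
\end{example}

\begin{example}\label{ex:fib}
For $A=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$, $\rho$ is the golden ratio and $w=(\rho^{-2},\rho^{-3})$. The simple cycles have weights $\rho^{-2}$ and $\rho^{-1}$. Hence $\Gamma$ is dense and $w_-=(2\rho)^{-1}<w_+$. The time $t_c\approx1.41$ solves $e^{-t/\rho^2}+e^{-t/\rho}=1$, while $\log(\rho)/w_-\approx1.56$. For $\tau\geq\tau_c$, Theorem \ref{main1} thus gives heat operators of trace class with unbounded kernels.
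\end{example}

\subsection{The groupoid and the spectral triple}
Let $I_A$ be the set of triples $\gamma=(\alpha,\beta,j)$ such that $j$ is a letter, $\alpha j$ and $\beta j$ are admissible, and the possibly empty words $\alpha,\beta$ do not have a common last letter. In \cite{FGS,GG} this triple is written $\alpha.\beta j$. Put $|\gamma|=|\alpha|+|\beta|+1$. Then
\[
G_A=\bigsqcup_{\gamma\in I_A}G_\gamma,\qquad G_\gamma=\{(\alpha x,|\alpha|-|\beta|,\beta x):x\in C(j)\}.
\]
The metric and the measure on $G_\gamma$ are pulled back by the source map. In the tail coordinate they are $\lambda^{-|\beta|}\mathrm d$ and $\rho^{-|\beta|}\mu$. The two factors cancel in the log-Laplacian of $G_\gamma$, which is therefore the closure of
\[
\Delta_jf(x)=\int_{C(j)}\rho^{|x\wedge y|}\big(f(x)-f(y)\big)\dd\mu(y),
\]
defined on locally constant functions on $C(j)$.

The algebra $O_A=C^*_r(G_A)$ is simple and nuclear, and acts on $H=L^2(G_A)$ by left convolution. Let $S_i$ be its generators and $p_j=S_jS_j^*$. The element $S_\alpha p_jS_\beta^*$ is the indicator function of $\{(\alpha x,|\alpha|-|\beta|,\beta x):x\in C(j)\}$, and these elements span the algebra $\LC$ of locally constant compactly supported functions. The indicator function $\Omega\in H$ of the unit space is cyclic and separating for $O_A$. If $\mathbb E:O_A\to C(\Sigma_A)$ denotes restriction to the units, then
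\[
\varphi(a)=\langle a\Omega,\Omega\rangle=\int\mathbb E(a)\dd\mu .
\]
Let $c$ be multiplication by the cocycle $c(x,n,y)=n$. The gauge action is $\vartheta_t(a)=e^{\ii tc}ae^{-\ii tc}$.

Let $\mathrm e_\gamma$ be the normalised indicator function of $G_\gamma$. The projection $P_A$ has as range the closed span of the $\mathrm e_\gamma$ with $\beta=\ew$, and $M_\ell=|\gamma|$ on $G_\gamma$. By \cite[Sections 4 and 5]{GGM}, both $\Delta$ and $(2P_A-1)M_\ell$ have bounded commutators with $\LC$, and $P_A$ commutes with $O_A$ modulo compact operators. The operator $D=-\Delta+\tau(2P_A-1)M_\ell$ defines a spectral triple, and $|D|=\Delta+\tau M_\ell$.

\begin{remark}
We use the conformal measure, as in \cite{FGS,GG}, whereas \cite{GGM} uses the Parry measure $v_{x_1}\dd\mu(x)$. That choice multiplies the measure and the Laplacian of $G_\gamma$ by $v_i$, where $i$ is the first letter of $\beta j$. The kernel $k_t$ below then becomes $v_i^{-1}k_{v_it}$. Theorem \ref{main3} and its proof are the same for both measures.
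\end{remark}

\section{The heat kernel}\label{sec:heat}

We write $\Delta_j$ in terms of conditional expectations and exponentiate it by a telescoping sum. This is the device used for isotropic semigroups on ultrametric spaces in \cite{BGPW}; see also \cite{Kig}.

\subsection{Spectral decomposition}
Let $E_n$ be the conditional expectation on $L^2(C(j),\mu)$ onto the functions of the first $n$ letters. For a word $\nu$ starting with $j$, let $\mathcal W_\nu$ consist of the mean zero functions supported in $C(\nu)$ that are constant on each $C(\nu i)$. Then $\dim\mathcal W_\nu=d_{\nu_*}-1$ and $L^2(C(j),\mu)=\mathbb C1\oplus\bigoplus_\nu\mathcal W_\nu$. Moreover,
\begin{equation}\label{eq:En}
E_n|_{\mathcal W_\nu}=0\ \text{ for }n\le|\nu|,\qquad E_n|_{\mathcal W_\nu}=1\ \text{ for }n>|\nu|.
\end{equation}
The next lemma is the diagonalisation of \cite{GGM}, with the eigenvalues as stated in \cite{FGS,GG}, rearranged into the form we need.

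\begin{lemma}\label{lem:spec}
The operator $\Delta_j$ vanishes on constants and equals $\Lambda(\nu)$ on $\mathcal W_\nu$.
\end{lemma}

\begin{proof}
For $x,y\in C(j)$ we have $\rho^{|x\wedge y|}=\rho+\sum_{n=2}^{|x\wedge y|}(\rho-1)\rho^{n-1}$. Since $\mu(C(x|_n))=\rho^{1-n}u_{x_n}$,
\[
\Delta_jf(x)=\rho u_j\,(f-E_1f)(x)+\sum_{n\ge2}w_{x_n}(f-E_nf)(x).
\]
Now apply \eqref{eq:En} and $\rho u_j=u_j+w_j$.
\end{proof}

\subsection{The kernel and its regularity}

\begin{prop}\label{prop:heat}
For $t>0$, the operator $e^{-t\Delta_j}$ has the positive kernel
\begin{equation}\label{eq:kt}
k_t(x,y)=\sum_{n=1}^{|x\wedge y|}\frac{e^{-t\Lambda(x|_{n-1})}-e^{-t\Lambda(x|_n)}}{\mu(C(x|_n))}.
\end{equation}
It is continuous if $tw_->\log\rho$, and essentially unbounded otherwise.
\end{prop}

\begin{proof}
Let $a_n(x)>0$ be the $n$th numerator. Its supremum decays exponentially in $n$, so $\sum_na_nE_n$ converges in norm. On constants this operator acts by $\sum_na_n=1$. By \eqref{eq:En}, on $\mathcal W_\nu$ it acts by $\sum_{n>|\nu|}a_n$, which equals $e^{-t\Lambda(\nu)}$ on $C(\nu)$. It is therefore $e^{-t\Delta_j}$. The kernel of $E_n$ is $\mu(C(x|_n))^{-1}$ where $|x\wedge y|\ge n$ and zero elsewhere, so monotone convergence gives \eqref{eq:kt}.

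For fixed $t$, the $n$th term is $\simeq\rho^ne^{-t\Lambda(x|_n)}$. Deleting cycles from $x|_n$ until at most $N$ letters remain shows that $\Lambda(x|_n)\ge (n-N)w_-$. If $tw_->\log\rho$, then $k_t$ is thus a uniformly convergent series of locally constant functions. If $tw_-\le\log\rho$, choose $x\in C(j)$ that eventually follows a cycle of mean $w_-$. The terms at $x$ are then bounded below, so $k_t\gtrsim n$ on $C(x|_n)\times C(x|_n)$.
\end{proof}

\begin{prop}\label{prop:riesz}
Suppose that, for some $j$ and all $t$ in an open interval, $k_t(x,y)$ depends only on $\mathrm d(x,y)$ for distinct $x,y\in C(j)$. Then $A$ has constant row sums. Conversely, if the row sums equal $d$ and $t\ne t_c$, then $k_t$ is a linear combination of $1$ and the Riesz kernel $\mathrm d^{-\delta+\delta't}$, where $\delta'=(d-1)/(N\log\lambda)$.
\end{prop}

\begin{proof}
Call a letter $i$ \emph{branching} if $d_i\ge2$. The words $\nu=x\wedge y$ are exactly those that start with $j$ and end in a branching letter. With $\mu_n=\mu(C(\nu|_n))$, summation by parts gives
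\[
k_t(x,y)=\mu_1^{-1}+\sum_{n=1}^{|\nu|-1}\big(\mu_{n+1}^{-1}-\mu_n^{-1}\big)e^{-t\Lambda(\nu|_n)}-\mu_{|\nu|}^{-1}e^{-t\Lambda(\nu)}.
\]
The numbers $\Lambda(\nu|_n)$ increase strictly. By linear independence of exponentials, this function of $t$ determines the partial sums of its coefficients, and hence the set $M(\nu)=\{\mu_1,\dots,\mu_{|\nu|}\}$. So $M(\nu)$ depends only on $|\nu|$. As $\mu_{n+1}=\mu_n$ when $\nu_n$ is not branching,
\[
M(\nu)=\{\rho^{1-n}u_{\nu_n}:\nu_n\text{ is branching}\}.
\]
By primitivity, a long $\nu$ can end in any branching letter. Comparing the minima of the sets $M(\nu)$ shows that $u$ is constant on branching letters. It follows that the positions of the branching letters in $\nu$ depend only on $|\nu|$. Any letter can occupy the middle position of a long $\nu$, so all letters are branching. Hence $u$ is constant and all $d_i$ equal $\rho$.

The converse is in \cite{GG}. It follows from \eqref{eq:kt} since the terms with $n\ge2$ form a geometric progression of ratio $de^{-t(d-1)/N}$.
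\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
On $G_\gamma$ we have $|D|=\tau|\gamma|+\Delta_j$, and the measure is $\rho^{-|\beta|}\mu$. Thus $K_t=e^{-t\tau|\gamma|}\rho^{|\beta|}k_t$ there, and Propositions \ref{prop:heat} and \ref{prop:riesz} apply. The trace class criterion follows from $\cN(\theta)\simeq\theta^\kappa e^{t_*\theta}$, which is proved independently in Theorem \ref{thm:weyl}.
\end{proof}

\section{Weyl laws}\label{sec:weyl}

We count eigenvalues first on one bisection and then over the groupoid. The first step is a renewal problem, as in \cite{Lal,KL}. Deriving a remainder from a Diophantine condition on two periods is an idea of Dolgopyat \cite{Dol} and Pollicott--Sharp \cite{PS}. In our setting no such condition needs to be assumed, because the weights are algebraic.

\subsection{Counting on one bisection}
Let $\hat u,\hat v$ be positive right and left eigenvectors of $A_{t_c}$ for the eigenvalue $1$, with $\sum_i\hat u_i\hat v_i=1$. Put
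\[
\bar w=\sum_i\hat u_i\hat v_iw_i,\qquad Q_{ik}=A_{ik}e^{-t_cw_k}\hat u_k/\hat u_i .
\]
The matrix $Q$ is stochastic, with stationary vector $\hat p_i=\hat u_i\hat v_i$.

The \emph{span} of a non-zero subgroup of $\mathbb R$ is its positive generator if the group is discrete, and $0$ if it is dense. Let $\omega$ be the span of $\Gamma$ and $\omega'$ that of $\Gamma+\tau\Z$. For letters $j,l$, let $\Lambda_{jl}$ be the value of $\Lambda$ on some word from $j$ to $l$. Closing up such words by a common return path shows that $\Lambda_{jl}$ is well defined modulo $\Gamma$. Define
\[
\Psi_0(\theta)=\frac1{t_c},\qquad \Psi_s(\theta)=s\sum_{n\in\Z,\ ns\le\theta}e^{-t_c(\theta-ns)}\quad(s>0),
\]
and
\[
F_j^s(\theta)=\frac{e^{-t_c\rho u_j}\hat u_j}{\bar w}\sum_l(d_l-1)\hat v_l\,\Psi_s(\theta-\Lambda_{jl}).
\]
For $s>0$ the function $\Psi_s$ is $s$-periodic, has bounded variation over a period and has mean $\Psi_0$. In all cases $F_j^s\simeq1$.

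\begin{prop}\label{prop:renewal}
Let $n_j(\theta)=\Tr\chi_{[0,\theta]}(\Delta_j)$. For $\theta\ge0$,
\[
n_j(\theta)=e^{t_c\theta}\big(F_j^\omega(\theta)+R_j(\theta)\big),
\]
where $R_j$ decays exponentially if $\omega>0$, and $R_j(\theta)=O((1+\theta)^{-\epsilon})$ for every $0<\epsilon<\frac12$ if $\omega=0$.
\end{prop}

\begin{proof}
For $\re z>t_c$, Lemma \ref{lem:spec} gives
\[
Z_j(z):=\Tr e^{-z\Delta_j}=1+\sum_l(d_l-1)Z_{jl}(z),
\]
where
\[
Z_{jl}(z)=\sum_{\nu_1=j,\ \nu_*=l}e^{-z\Lambda(\nu)}=e^{-z\rho u_j}\big((1-A_z)^{-1}\big)_{jl}.
\]
These functions are meromorphic on $\mathbb C$. The eigenvalue $1$ of $A_{t_c}$ is simple, and its derivative in $z$ is $-\bar w$. So $Z_{jl}$ has a simple pole at $t_c$ with residue $r_{jl}=e^{-t_c\rho u_j}\hat u_j\hat v_l/\bar w$.

We next examine the line $\re z=t_c$. Conjugation by $\operatorname{diag}(\hat u)$ takes $A_{t_c+\ii y}$ to $Q_y=(Q_{ik}e^{-\ii yw_k})$. For a unit vector $f\in\ell^2(\hat p)$,
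\[
\sigma^2:=\re\langle(1-Q_y)f,f\rangle=\frac12\sum_{i,k}\hat p_iQ_{ik}\big|f_i-e^{-\ii yw_k}f_k\big|^2 .
\]
Thus $f_i=e^{-\ii yw_k}f_k+O(\sigma)$ along every edge, and by connectedness $|f_i|=1+O(\sigma)$ for all $i$. Going round a fixed cycle $\mathsf c$ we obtain, uniformly in $y$ and $f$,
\begin{equation}\label{eq:cycle}
\big|1-e^{\ii yw(\mathsf c)}\big|^2\lesssim\sigma^2\le\|(1-Q_y)f\| .
\end{equation}
In particular, $t_c+\ii y$ can be a pole only if $y\Gamma\subset2\pi\Z$.

\emph{The case $\omega>0$.} Let $c_n$ be the number of words from $j$ to $l$ with $\Lambda=\Lambda_{jl}+n\omega$. Then $e^{z\Lambda_{jl}}Z_{jl}(z)=\sum_nc_ne^{-n\omega z}$ continues to a meromorphic function of $e^{-\omega z}$. Its only singularity on the circle of convergence is the simple pole at $e^{-\omega t_c}$. Subtracting the principal part gives, for some $0<\epsilon<t_c$,
\[
c_n=\omega r_{jl}e^{t_c(\Lambda_{jl}+n\omega)}+O\big(e^{(t_c-\epsilon)n\omega}\big),\qquad n\to\infty .
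\]
The claim follows by summing over $\Lambda_{jl}+n\omega\le\theta$, and then over $l$ with the weights $d_l-1$.

\emph{The case $\omega=0$.} Fix $\epsilon<\epsilon'<1/b<1/2$. There are cycles $\mathsf c_1,\mathsf c_2$ for which $\xi=w(\mathsf c_2)/w(\mathsf c_1)$ is irrational. As $\xi$ is algebraic and $b/2>1$, Roth's theorem \cite{Roth} gives $|n\xi-m|\gtrsim|n|^{-b/2}$ for integers $m$ and $n\ne0$. Take for $n$ and $m$ the integers nearest to $yw(\mathsf c_1)/2\pi$ and $yw(\mathsf c_2)/2\pi$. It follows that $\max_k|1-e^{\ii yw(\mathsf c_k)}|\gtrsim|y|^{-b/2}$ for large $|y|$. By \eqref{eq:cycle},
\[
\|(1-A_{t_c+\ii y})^{-1}\|\lesssim|y|^b,\qquad|y|\ge1 .
\]
The map $z\mapsto A_z$ is Lipschitz on vertical strips. A Neumann series therefore extends this bound to all $z$ with imaginary part $y$ and $|\re z-t_c|\le c_0(1+|y|)^{-b}$, for a small $0<c_0<t_c$. Further to the right we have $|Z_j(z)|\le Z_j(\re z)\lesssim|y|^b$. After decreasing $c_0$, the only pole on or to the right of the curve
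\[
\mathcal C:\quad \re z=t_c-c_0(1+|y|)^{-b}
\]
is $t_c$, and $Z_j(z)=O(|y|^b)$ in that region for $|y|\geq1$.

Let $\phi\ge0$ be smooth, supported in $[-1,1]$ and of integral one, and put $\Phi(z)=\int\phi(x)e^{-zx}\dd x$. For $0<\eta\le1$ and $0\le\re z\le t_c+1$ we have $|\Phi(\eta z)|\le C_M(1+\eta|y|)^{-M}$ for every $M$. Laplace inversion and a shift of contour give
\[
n_j^\eta(\theta):=\int n_j(\theta-\eta x)\phi(x)\dd x
=F_j^0\,\Phi(\eta t_c)e^{t_c\theta}+\frac1{2\pi\ii}\int_{\mathcal C}Z_j(z)\Phi(\eta z)e^{z\theta}\frac{\dd z}z .
\]
Let $\theta$ be large and $\eta=\theta^{-\epsilon}$. On the part of $\mathcal C$ where $|y|\le\theta^{\epsilon'}$ we have $|e^{(z-t_c)\theta}|\le\exp(-2^{-b}c_0\theta^{1-b\epsilon'})$. On the rest, $\eta|y|\ge|y|^{1-\epsilon/\epsilon'}$. Taking $M$ large, the integral is $O(\theta^{-1}e^{t_c\theta})$. The same holds at $\theta\pm\eta$ with this $\eta$. Since $\Phi(\eta t_c)=1+O(\eta)$ and $n_j^\eta(\theta-\eta)\le n_j(\theta)\le n_j^\eta(\theta+\eta)$, we get $R_j(\theta)=O(\eta)$.
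\end{proof}

\subsection{Counting on the groupoid}
Set
\[
g_j=\rho^{-3}\sum_{i\ne i'}A_{ij}A_{i'j}v_iv_{i'} .
\]
These numbers are non-negative and not all zero. Let $b_j^\nu(m)$ be the number of $\gamma=(\alpha,\beta,j)\in I_A$ of length $m$ for which $\alpha$ begins with $\nu$, and put $b_j=b_j^{\ew}$.

\begin{lemma}\label{lem:count}
For fixed $\nu$ we have $b_j^\nu(m)=\mu(C(\nu))\,g_j\,m\rho^m+O(\rho^m)$.
\end{lemma}

\begin{proof}
By \eqref{eq:PF}, the number of words of length $p>|\nu|$ that begin with $\nu$ and end in $i$ is $\mu(C(\nu))v_i\rho^{p-1}+O(\rho_0^p)$. Hence the triples with $|\alpha|=p>|\nu|$ and $|\beta|=k\ge1$ contribute
\[
\mu(C(\nu))g_j\rho^{p+k+1}+O(\rho_0^p\rho^k+\rho^p\rho_0^k).
\]
Sum over $p+k+1=m$. The boundedly many remaining pairs $(p,k)$ contribute $O(\rho^m)$.
\end{proof}

\begin{thm}\label{thm:weyl}
There is $\epsilon>0$ such that $\cN(\theta)=\theta^\kappa e^{t_*\theta}(W(\theta)+O(\theta^{-\epsilon}))$, where $\kappa$ is as in Theorem \ref{main2} and
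\[
W(\theta)=\begin{cases}
\displaystyle\frac{\rho}{\tau(\rho-1)}\sum_jg_j\sum_{\xi\in\operatorname{spec}\Delta_j}\rho^{\lfloor(\theta-\xi)/\tau\rfloor-\theta/\tau},&\tau<\tau_c,\\[16pt]
\displaystyle\frac1{2\tau^2}\sum_jg_jF_j^{\omega'}(\theta),&\tau=\tau_c,\\[16pt]
\displaystyle\sum_{\gamma=(\alpha,\beta,j)\in I_A}e^{-t_c\tau|\gamma|}F_j^\omega(\theta-\tau|\gamma|),&\tau>\tau_c.
\end{cases}
\]
Eigenvalues are counted with multiplicity. One can take $\epsilon=1$ if $\tau<\tau_c$ or $\omega'>0$, and any $\epsilon<\frac12$ if $\omega=0$.
\end{thm}

\begin{proof}
Decomposing over the bisections gives
\begin{equation}\label{eq:conv}
\cN(\theta)=\sum_j\sum_{1\le m\le\theta/\tau}b_j(m)\,n_j(\theta-\tau m).
\end{equation}

Let $\tau>\tau_c$. Then $b_j(m)e^{-t_c\tau m}$ decays exponentially. The terms with $\tau m>\theta/2$ thus contribute an exponentially small amount to both $e^{-t_c\theta}\cN(\theta)$ and $W(\theta)$. In the other terms we apply Proposition \ref{prop:renewal}.

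Let $\tau<\tau_c$. By Lemma \ref{lem:count},
\[
\sum_{m\le x}b_j(m)=\frac{\rho}{\rho-1}\,g_j\,x\rho^{\lfloor x\rfloor}+O(\rho^x),\qquad x\ge0 .
\]
We obtain $\cN(\theta)$ by putting $x=(\theta-\xi)/\tau$ and summing over $j$ and the eigenvalues $\xi\le\theta$ of $\Delta_j$. Replace the factor $x$ by $\theta/\tau$ and extend the sum to all $\xi$. The total error is $\lesssim\rho^{\theta/\tau}\sum_{j,\xi}(1+\xi)\rho^{-\xi/\tau}$. This series converges, because $n_j(\theta)\lesssim e^{t_c\theta}$ and $\log(\rho)/\tau>t_c$.

Let $\tau=\tau_c$, so that $e^{t_c\tau}=\rho$. Then \eqref{eq:conv} becomes
\[
e^{-t_c\theta}\cN(\theta)=\sum_jg_j\sum_{1\le m\le\theta/\tau}m\,(F_j^\omega+R_j)(\theta-\tau m)+O(\theta).
\]
The terms $R_j$ contribute $O(\theta)$ if $\omega>0$, and $O(\theta^{2-\epsilon})$ for every $\epsilon<\frac12$ if $\omega=0$. By summation by parts, it remains to show that for some $0<\epsilon\le1$, uniformly in $\theta$,
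\begin{equation}\label{eq:avg}
\sum_{m=1}^M\Psi_\omega(\theta-\tau m)=M\Psi_{\omega'}(\theta)+O(M^{1-\epsilon}).
\end{equation}
If $\omega=0$ there is no error. If $\omega'>0$, then $\tau m$ runs periodically through $\omega'\Z/\omega\Z$. The average of the translates of $\Psi_\omega$ over this group is $\Psi_{\omega'}$, directly from the definition, so \eqref{eq:avg} holds with $\epsilon=1$.

In the remaining case $\omega>0$ and $\tau/\omega$ is irrational. Expanding over disjoint cycles shows that $\det(1-A_z)$ is an integer polynomial in $e^{-\omega z}$ with constant term $1$. Hence $e^{\omega t_c}$ is algebraic, and
\[
\tau/\omega=\log\rho\,/\log(e^{\omega t_c})
\]
is an irrational quotient of logarithms of algebraic numbers. Baker's theorem \cite[Theorem 3.1]{Bak} gives $\dist(n\tau/\omega,\Z)\gtrsim n^{-C}$ for some $C$ and all $n\geq1$. This implies that $(m\tau/\omega)_{m\le M}$ has discrepancy $O(M^{-\epsilon})$ modulo one for some $\epsilon>0$ \cite[Chapter 2, Theorem 3.2]{KN}. Koksma's inequality \cite[Chapter 2, Theorem 5.1]{KN} bounds the error in an average by the discrepancy times the total variation, and \eqref{eq:avg} follows.
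\end{proof}

\begin{example}
Let all row and column sums equal $d$, and let $\tau=\tau_c$. Then $\omega'=\omega=(d-1)/N$, $g_j=(d-1)/d^2$ and $e^{t_c\theta}F_j^\omega(\theta)=d^{\lfloor(\theta N-1)/(d-1)\rfloor}$. We get
\[
\cN(\theta)=\frac{N^3}{2(d-1)d^2}\,\theta^2d^{\lfloor\frac{\theta N-1}{d-1}\rfloor}+O(\theta e^{t_c\theta}),
\]
which is the Weyl law of \cite{GG}. For the matrix of Example \ref{ex:fib} and $\tau\ge\tau_c$, there is no oscillation: $W$ is constant.
\end{example}

\subsection{The local Weyl law}
Let $\mathfrak m_j$ be the law on $C(j)$ of the Markov chain with transition matrix $Q$ started at $j$.

\begin{thm}\label{thm:local}
\begin{enumerate}
\item If $\tau\le\tau_c$, then $\cN(\theta;a)/\cN(\theta)\to\varphi(a)$ for every $a\in O_A$. For $a\in\LC$ the error is $O(\theta^{-1})$.
\item If $\tau>\tau_c$, then for every $a\in O_A$,
\[
e^{-t_c\theta}\cN(\theta;a)=\sum_{\gamma=(\alpha,\beta,j)\in I_A}e^{-t_c\tau|\gamma|}F_j^\omega(\theta-\tau|\gamma|)\int\mathbb E(a)(\alpha x)\dd\mathfrak m_j(x)+o(1).
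\]
In particular, the states $\cN(\theta;\cdot)/\cN(\theta)$ converge if $\omega=0$. If $w_-<w_+$, then each of their limit points restricts to a measure on $\Sigma_A$ that is singular to $\mu$.
\end{enumerate}
\end{thm}

\begin{proof}
Left convolution preserves source fibres, and $G_\gamma$ meets each of them at most once. So the compression of $a$ to $L^2(G_\gamma)$ is multiplication by $x\mapsto\mathbb E(a)(\alpha x)$. In particular, $\cN(\theta;a)=\cN(\theta;\mathbb E(a))$.

(1) By linearity and density it suffices to treat $a=\chi_{C(\nu)}$. If $|\alpha|\ge|\nu|$, the compression is $1$ or $0$ according to whether $\alpha$ begins with $\nu$. There are $O(\rho^m)$ other indices of length $m$. Lemma \ref{lem:count} gives
\[
|\cN(\theta;a)-\mu(C(\nu))\cN(\theta)|\lesssim\sum_{1\le m\le\theta/\tau}\rho^me^{t_c(\theta-\tau m)}\lesssim\theta^{\kappa-1}e^{t_*\theta},
\]
and we divide by $\cN(\theta)\simeq\theta^\kappa e^{t_*\theta}$.

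(2) Let $\nu$ go from $j$ to $i$. Then $\Lambda(\nu\zeta)=\Lambda(\nu)-\rho u_i+\Lambda(i\zeta)$. The function $\chi_{C(\nu)}$ acts as $1$ on each $\mathcal W_{\nu\zeta}$, and as $0$ on all but finitely many of the other wavelet spaces. Hence
\begin{align*}
\Tr\big(\chi_{C(\nu)}\chi_{[0,\theta]}(\Delta_j)\big)&=n_i(\theta-\Lambda(\nu)+\rho u_i)+O(1)\\
&=e^{t_c\theta}\big(\mathfrak m_j(C(\nu))F_j^\omega(\theta)+o(1)\big).
\end{align*}
The second line uses Proposition \ref{prop:renewal}, the identity $e^{-t_c\Lambda(\nu)}\hat u_i=e^{-t_c\rho u_j}\hat u_j\mathfrak m_j(C(\nu))$ and the congruence $\Lambda(\nu)-\rho u_i+\Lambda_{il}\equiv\Lambda_{jl}$ modulo $\Gamma$. By uniform approximation, the formula extends from $\chi_{C(\nu)}$ to continuous functions on $C(j)$. Since $\sum_\gamma e^{-t_c\tau|\gamma|}<\infty$, dominated convergence gives the stated asymptotics.

The same domination shows that every limit point is, on $\Sigma_A$, a countable convex combination of images of the $\mathfrak m_j$ under maps $x\mapsto\alpha x$. By the ergodic theorem it is carried by the sequences whose empirical transition matrix converges to $Q$. The measure $\mu$ is Markov with transition matrix $(A_{ik}u_k/\rho u_i)$. If that matrix were $Q$, multiplying round a cycle $\mathsf c$ of length $n$ would give $t_cw(\mathsf c)=n\log\rho$, and so $w_-=w_+$. This proves the singularity.
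\end{proof}

Theorem \ref{main2} follows from Theorems \ref{thm:weyl} and \ref{thm:local}.

\section{The isometry group and entropy}\label{sec:iso}

As in \cite{GGM}, and following Park \cite{Park}, an \emph{isometry} is an automorphism of $O_A$ implemented by a unitary $U$ on $H$ with $UDU^*=D$. Like the argument in \cite{GGM}, ours uses the two lowest positive eigenspaces. The following is a precise form of Theorem \ref{main3}.

\begin{thm}\label{thm:iso}
The isometries of $D$ are exactly the automorphisms given by
\[
S_ip_j\mapsto z_{ij}\,S_{q(i)}p_{q(j)},\qquad z\in\T^{\mathcal E},\ q\in\Aut(A).
\]
They all have zero Voiculescu entropy.
\end{thm}

\begin{proof}
For $z\in\T^{\mathcal E}$ and a word $\nu$, put $z(\nu)=\prod_kz_{\nu_k\nu_{k+1}}$. The formula
\[
(\alpha x,|\alpha|-|\beta|,\beta x)\mapsto z(\alpha x_1)\overline{z(\beta x_1)}
\]
is independent of the presentation of the groupoid element. It defines a homomorphism $G_A\to\T$ that is constant on every $G_\gamma$. Multiplication by it is a unitary that commutes with $D$ and conjugates $S_ip_j$ to $z_{ij}S_ip_j$. An element $q\in\Aut(A)$ fixes $u$. It therefore induces an automorphism of $G_A$ that permutes the $G_\gamma$ and preserves metrics, measures, $|\alpha|$ and $|\beta|$. The resulting unitary commutes with $D$ and implements $S_i\mapsto S_{q(i)}$.

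Conversely, let $U$ implement an isometry $\psi$. Put $\mathcal F_0=\spn\{p_j\}$ and $\mathcal F_1=\spn\{S_ip_j\}$. The eigenspaces of $D$ for $\tau$ and $2\tau$ are $\mathcal F_0\Omega$ and $\mathcal F_1\Omega$, so $U$ preserves them. In particular $U\Omega=h\Omega$ with $h\in\mathcal F_0$. If $hp_j=0$, every vector in $O_Ah\Omega$ would vanish on the arrows with source in $C(j)$. Since $U\Omega$ is cyclic, $h$ is invertible in $\mathcal F_0$.

Now $Ua\Omega=\psi(a)h\Omega$ and $\Omega$ is separating, so $\psi(\mathcal F_k)=\mathcal F_kh^{-1}=\mathcal F_k$ for $k=0,1$. Hence $\psi(p_j)=p_{q(j)}$ for a permutation $q$, and $\psi$ maps $p_i\mathcal F_1p_j=\mathbb CS_ip_j$ onto $\mathbb CS_{q(i)}p_{q(j)}$. Comparing dimensions gives $q\in\Aut(A)$, and comparing norms gives scalars $z_{ij}\in\T$. The elements $S_ip_j$ generate $O_A$, so $\psi$ has the stated form.

These automorphisms form a compact group acting continuously, so the orbit of a finite subset of $O_A$ has a finite $\epsilon$-net. By nuclearity, the net has an $\epsilon$-approximation by unital completely positive maps through a finite-dimensional $C^*$-algebra. This is a $3\epsilon$-approximation on the whole orbit. The ranks whose exponential growth defines the entropy \cite{Voi} are thus bounded.
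\end{proof}

\begin{remark}\label{rem:gap}
The argument in \cite[Section 6]{GGM} takes the coefficients of $\psi(S_ip_j)$ to be independent of $j$, which need not be the case. For example, $p_1$ acts as a scalar on every $L^2(G_\gamma)$, so the unitary $1-2p_1$ commutes with $D$. On $O_2$ it implements the isometry with $S_1\mapsto S_1p_1-S_1p_2$, and this element is not a linear combination of $S_1$ and $S_2$. The subgroup $\T^N\rtimes\Aut(A)$, which is also the classical part of the quantum group in \cite{FGS}, consists of the isometries for which $z_{ij}$ depends only on $i$. It is proper since $\#\mathcal E>N$.
\end{remark}

\section{The Connes distance}\label{sec:connes}

The Connes distance of a spectral triple with operator $D'$ is
\[
\mathrm d_{D'}(\psi_1,\psi_2)=\sup\{|\psi_1(a)-\psi_2(a)|:\|[D',a]\|\le1\}.
\]
By Rieffel's criterion \cite[Proposition 1.3]{OR}, it metrises the weak$^*$ topology if and only if
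\begin{equation}\label{eq:ball}
\{a:\|[D',a]\|\le1,\ \varphi(a)=0\}
\end{equation}
is totally bounded in norm. One may let $a$ range over $\LC$, or over the algebra $\operatorname{Lip}(D')$ of all elements of $O_A$ that preserve the domain of $D'$ and have bounded commutator with it. We prove the negative result for the former and the positive result for the latter, so both hold under either convention.

\subsection{An obstruction}
Since $[D,p_j]=0$, the Connes distance of $D$ takes the value $\infty$. A bounded perturbation could remove this degeneracy, but there is a second obstruction that it cannot remove.

\begin{prop}\label{prop:neg}
If $T$ is bounded and self-adjoint, then $D+T$ is not metric.
\end{prop}

\begin{proof}
Fix $z\in\Sigma_A$ and put $f_k=\frac1k\sum_{n=k+1}^{2k}\chi_{C(z|_n)}$. Then $0\le f_k\le1$ and $\varphi(f_k)\to0$. The sequence converges pointwise to the discontinuous function $\chi_{\{z\}}$, so it has no norm convergent subsequence. It suffices to show that $\sup_k\|[D,f_k]\|<\infty$.

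On $G_\gamma$, the function $\chi_{C(z|_n)}$ acts as a scalar unless $\alpha j$ is a proper prefix of $z|_n$. In that case it acts in the tail coordinate as $\chi_{C(\nu)}$, with $|\nu|=n-|\alpha|$. The commutator $[\Delta_j,\chi_{C(\nu)}]$ has kernel $\rho^{|x\wedge y|}(\chi_{C(\nu)}(x)-\chi_{C(\nu)}(y))$. Its squared Hilbert--Schmidt norm is
\[
\lesssim\rho^{-|\nu|}\sum_{i<|\nu|}\rho^{2i}\rho^{-i}\lesssim1 .
\]
Hence $\|[\Delta,f_k]\|\lesssim1$. Also $\|[E_1,\chi_{C(\nu)}]\|\lesssim\rho^{-|\nu|/2}$. Summing over $n$, the block of $[P_AM_\ell,f_k]$ at $\gamma$ has norm $\lesssim(|\alpha|+1)/k$ if $\beta=\ew$ and $|\alpha|<2k$, and it vanishes otherwise. Finally, $[M_\ell,f_k]=0$.
\end{proof}

\subsection{The exchange operator}
Define an involution $\iota$ of $I_A$ as follows. Suppose that $\gamma=(\alpha,\beta,j)$ has $|\alpha|\ge|\beta|=3m$ with $m\ge1$, and write
\[
\alpha=\eta\,\zeta\,\xi\,\zeta',\qquad|\zeta|=|\xi|=|\zeta'|=m .
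\]
If $\zeta$ and $\zeta'$ have the same first letter and the same last letter, put $\iota\gamma=(\eta\zeta'\xi\zeta,\beta,j)$. In all other cases put $\iota\gamma=\gamma$. Let $J$ be the self-adjoint unitary that identifies $L^2(G_\gamma)$ with $L^2(G_{\iota\gamma})$ through the tail coordinate. It commutes with $\Delta$, $M_\ell$ and $c$. It is the identity on $P_AH$ and wherever $c<0$. With $P_\Omega$ the projection onto $\mathbb C\Omega$, set
\[
\tD=D-c(1-J)-\tfrac\tau2P_\Omega .
\]
This operator is essentially self-adjoint on $\LC$. Indeed, an eigenbasis is obtained by symmetrising and antisymmetrising the eigenfunctions of $D$ under $J$, and splitting off $\Omega$ from $\mathcal F_0\Omega$.

\begin{prop}\label{prop:tD}
The triple $(\LC,H,\tD)$ is a spectral triple with phase $2P_A-1$ and with the same isometries as $D$. Its heat operator is
\[
e^{-t|\tD|}=e^{-t|D|}\Big(\frac{1+J}2+e^{-2t|c|}\,\frac{1-J}2\Big)+\big(e^{-t\tau/2}-e^{-t\tau}\big)P_\Omega .
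\]
\end{prop}

\begin{proof}
The operator $c(1-J)$ is non-negative and vanishes on $P_AH$, and $D\Omega=\tau\Omega$. Hence the phase is unchanged and $|\tD|=|D|+c(1-J)-\frac\tau2P_\Omega$. This gives compactness of the resolvent and the heat formula.

Let $H_l=\ker(c-l)$, so that $S_iH_l\subset H_{l+1}$. For $l\ge0$, the operator $S_i$ on $H_l$ moves functions from $G_{(\alpha,\beta,j)}$ to $G_{(i\alpha,\beta,j)}$ if $i\alpha j$ is admissible, and annihilates them otherwise. As $\iota$ preserves the first letter of $\alpha j$, we have $JS_i=S_iJ$ on $H_l$. So $[c(1-J),S_i]=(1-J)S_i$ there. For $l<0$, the operator $c(1-J)$ vanishes on both $H_l$ and $H_{l+1}$. Thus $[\tD,S_i]$ is bounded.

A unitary commuting with $\tD$ preserves $\mathcal F_0\Omega$ and $\mathcal F_1\Omega$, which is all that the converse in Theorem \ref{thm:iso} uses. The implementers constructed in that proof fix $\Omega$ and commute with $c$. They commute with $J$ because $\iota$ is $\Aut(A)$-equivariant and only permutes the edges occurring in $\alpha j$.
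\end{proof}

\subsection{Approximation of Lipschitz elements}
Let
\[
\mathcal A_n=\spn\{S_\alpha p_jS_\beta^*:|\alpha|,|\beta|\le n,\ 1\le j\le N\}.
\]
We show that the Lipschitz ball of $\tD$ lies close to these finite-dimensional spaces. Two ingredients have precedents. Christensen and Ivan \cite{CI} used a flip to recover the norm distance on the states of a matrix algebra, and compression to a window of gauge degrees appears in the approximations of Cuntz algebras in \cite{WZ}.

Fix $n\ge1$ and put $I=\{n,\dots,2n\}$. Let $\Pi^{(l)}$ be the projection onto $H_l$, and $\Pi=\sum_{l\in I}\Pi^{(l)}$. For $r\ge1$ consider the operators
\[
S_\nu S_{\nu'}^*\Pi^{(|\nu'|-r)},\qquad \nu_*=\nu'_*,\quad|\nu|,|\nu'|\in I+r .
\]
They are matrix units for a finite-dimensional $C^*$-algebra $\mathcal B_r$ with unit $\Pi$, whose simple summands are indexed by the last letter. The relation $S_\nu S_{\nu'}^*=\sum_iS_{\nu i}S_{\nu'i}^*$ shows that $\mathcal B_r\subset\mathcal B_{r+1}$ and $\Pi\,\LC\,\Pi\subset\bigcup_r\mathcal B_r$. For $m\ge1$, let $\Pi_m\le\Pi$ be the projection onto the span of the $\mathrm e_\gamma$ with $|\beta|=3m$ and $|\alpha|-|\beta|\in I$. It commutes with $J$, $c$ and $\tD$.

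\begin{lemma}\label{lem:flip}
For every $a\in O_A$,
\[
\dist(\Pi a\Pi,\mathcal B_1)\le6N\limsup_{m\to\infty}\|[J,\Pi_ma\Pi_m]\| .
\]
\end{lemma}

\begin{proof}
Both sides are norm continuous in $a$, so we may assume that $b=\Pi a\Pi$ lies in some $\mathcal B_r$. Let $m$ be so large that all entries of $A^p$ are at least $2$ for $p\ge m-r$. Put $\epsilon=\|[J,\Pi_mb\Pi_m]\|$. Choose letters $k\ne k'$ with a common successor $j$, and a word $\beta$ of length $3m$ ending in $k'$. For each letter $i$ let
\[
X_i=\ell^2\{\eta:|\eta|\in I,\ A_{\eta_*i}=1\},\qquad Y_i=\ell^2\{\zeta:|\zeta|=m,\ \zeta_1=i,\ \zeta_m=k\}.
\]
Then $\dim Y_i\ge2$, and $X=\bigoplus_iX_i\otimes Y_i$ has the words $\eta\zeta$ as a basis. Let the matrix unit indexed by $(\nu,\nu')$ replace the prefix $\eta\zeta_1\cdots\zeta_r$ by $\nu$ if this prefix is $\nu'$, and give zero otherwise. This defines a representation $\pi$ of $\mathcal B_r$ on $X$. It is faithful because every letter occurs as $\zeta_r$. Moreover,
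\[
\pi(\mathcal B_1)=\bigoplus_iB(X_i)\otimes1 .
\]

Fix $i$ and a word $\xi$ of length $m$ with $k\xi i$ admissible. Let $\eta\zeta$ and $\zeta'$ run over the bases of $X$ and $Y_i$. The vectors $\mathrm e_{(\eta\zeta\xi\zeta',\beta,j)}$ then span a copy of $X\otimes Y_i$ in $\Pi_mH$ that reduces both $b$ and $J$. On it, $b=\pi(b)\otimes1$. The operator $J$ flips the last two factors of $X_i\otimes Y_i\otimes Y_i$ and is the identity on the other summands.

For $y\in B(Y_i)$, let $\hat y\in B(X)$ equal $1\otimes y$ on $X_i\otimes Y_i$ and zero elsewhere. Then
\[
J(1\otimes y)J=\hat y\otimes1+(1-\hat1)\otimes y .
\]
Since $1\otimes y$ commutes with $b$, the commutator of this operator with $b$ has norm at most $2\epsilon\|y\|$. Applying the normalised trace to the last factor gives
\[
\big\|[\pi(b),\hat y+\tr(y)(1-\hat1)]\big\|\le2\epsilon\|y\| .
\]
Take first a traceless unitary $y$ and its adjoint. As $\hat1=\hat y^*\hat y$, we get $\|[\pi(b),\hat1]\|\le4\epsilon$. It follows that $\|[\pi(b),\hat y]\|\le6\epsilon\|y\|$ for all $y$.

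Summing over $i$, every unitary in $\bigoplus_i1\otimes B(Y_i)$ commutes with $\pi(b)$ up to $6N\epsilon$. Averaging the conjugates of $\pi(b)$ over these unitaries gives an element of their commutant $\pi(\mathcal B_1)$ within $6N\epsilon$ of $\pi(b)$. Since $\pi$ is isometric, the lemma follows.
\end{proof}

\begin{thm}\label{thm:jackson}
There is a constant $C$ such that, for all $a\in\operatorname{Lip}(\tD)$ and $n\ge1$,
\[
\dist(a,\mathcal A_{2n})\le\frac Cn\,\|[\tD,a]\| .
\]
\end{thm}

\begin{proof}
Put $L=\|[\tD,a]\|$, so that $\|e^{\ii t\tD}ae^{-\ii t\tD}-a\|\le|t|L$. On $P_AH$ we have $\tD=\tau(c+1)-\frac\tau2P_\Omega$. Hence $P_A(\vartheta_{\tau t}(a)-a)P_A$ has essential norm at most $|t|L$. Compression by $P_A$ is a unital $*$-homomorphism from $O_A$ to the Calkin algebra of $P_AH$, and it is isometric because $O_A$ is simple. Therefore
\begin{equation}\label{eq:gauge}
\|\vartheta_t(a)-a\|\le|t|L/\tau .
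\end{equation}

Let $b=\Pi_ma\Pi_m$. Compressing \eqref{eq:gauge} and differentiating gives $\|[c,b]\|\le L/\tau$. On $\Pi_mH$ we have $\tD=-\tau(c+6m+1)-c(1-J)$, so $\|[c(1-J),b]\|\le2L$. Now
\[
c\,[1-J,b]=[c(1-J),b]-[c,b](1-J),
\]
and $c\ge n$ on $\Pi_mH$. Thus $\|[J,b]\|\le(2+2/\tau)L/n$ for every $m$. By Lemma \ref{lem:flip} there is $b'\in\mathcal B_1$ with $\|\Pi a\Pi-b'\|\lesssim L/n$.

It remains to return from $\Pi H$ to $O_A$. The matrices $(x_{ll'})_{l,l'\in I}$ with $x_{ll'}\in O_A$ homogeneous of gauge degree $l-l'$ form a $C^*$-subalgebra of $M_{n+1}(O_A)$. The map $(x_{ll'})\mapsto\sum x_{ll'}\Pi^{(l')}$ is a $*$-homomorphism on it. If $x_{ll'}H_{l'}=0$, then $x_{ll'}S_\alpha\Omega=0$ for all $|\alpha|=l'$, and so $x_{ll'}=\sum_{|\alpha|=l'}x_{ll'}S_\alpha S_\alpha^*=0$. The map is therefore isometric. Under it, $\Pi a\Pi$ corresponds to the matrix $(a_{l-l'})$ of Fourier coefficients of $a$, and $b'$ to a matrix $(b'_{ll'})$ with entries in $\mathcal A_{2n}$. For every unit vector $f\in\mathbb R^I$ we obtain
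\[
\Big\|\sum_{l,l'}f_lf_{l'}a_{l-l'}-\sum_{l,l'}f_lf_{l'}b'_{ll'}\Big\|\lesssim L/n .
\]
The second sum lies in $\mathcal A_{2n}$. With $\hat f(t)=\sum_lf_le^{\ii lt}$, the first equals $\frac1{2\pi}\int_{-\pi}^\pi|\hat f(t)|^2\vartheta_t(a)\dd t$. By \eqref{eq:gauge}, the bound $|t|\le\frac\pi2|1-e^{\ii t}|$ and the Cauchy--Schwarz inequality, its distance from $a$ is at most
\[
\frac{\pi L}{2\tau}\Big(\sum_{l\in\Z}|f_{l+1}-f_l|^2\Big)^{1/2},
\]
where $f$ is extended by zero. For $f_l$ proportional to $\sin\frac{\pi(l-n+1)}{n+2}$ on $I$, this is $\lesssim L/n$.
\end{proof}

\begin{remark}
The rate $1/n$ cannot be improved by any spectral triple for which the $S_i$ are Lipschitz. If $|\nu|=2n+1$, then $S_\nu$ has distance one from $\mathcal A_{2n}$ because of its gauge degree, while its commutator has norm $O(n)$ by the Leibniz rule.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main4}]
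By Propositions \ref{prop:neg} and \ref{prop:tD}, it remains to show that the set \eqref{eq:ball} is totally bounded for $D'=\tD$. By Theorem \ref{thm:jackson} it suffices to show that it is bounded.

Let $a$ belong to it. The eigenvalue $\tau/2$ of $\tD$ has eigenspace $\mathbb C\Omega$ and distance $\tau/2$ from the rest of the spectrum. Since $a\Omega\perp\Omega$ and $[\tD,a]\Omega=(\tD-\tau/2)a\Omega$, we have $\|a\Omega\|\le2/\tau$. Choose $a'\in\mathcal A_2$ with $\|a-a'\|\le C$. Then $\|a'\Omega\|\le C+2/\tau$. As $\Omega$ is separating, $a'\mapsto\|a'\Omega\|$ is a norm on the finite-dimensional space $\mathcal A_2$. Hence $\|a'\|\lesssim1$, and so $\|a\|\lesssim1$.
\end{proof}

\end{document}
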